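\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\vep}{\varepsilon}
\def\geo{\textup{Geo}}

\begin{document}

\title{A short proof of survival from the tip of a cone\\
in competing first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Two infections spread through the same i.i.d.\ passage times on
$\Z^d$, one from the origin and the other from the remaining sites of a cone
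with apex at the origin. Ahlberg, Deijfen and Sfragara proved for $d=2$ that,
if the asymptotic shape has a tangent orthogonal to the axis of the cone, then
the infection at the apex can survive precisely when the cone is smaller than
a half-plane. We give a short proof under the same hypotheses, which is also
valid for all $d\ge2$. The only facts about first-passage percolation that it
quotes are the shape theorem and a second moment bound. It does not use
Busemann functions or coalescence of geodesics, and it never modifies more
than one edge.
\end{abstract}

\section{Introduction}

In the two-type Richardson model of H\"aggstr\"om and Pemantle~\cite{HP98},
two infections, called type~1 and type~2, spread between neighboring sites of
$\Z^d$, and each site is kept by the type that arrives first. When the types
are equally strong and start from one site each, they both grow without bound
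with positive probability. This was shown in~\cite{HP98} for $d=2$, and in
general by Garet and Marchand~\cite{GM05} and by Hoffman~\cite{H05}. A recent
preprint of Amir, Elboim and Kozma~\cite{AEK26} rules out such coexistence in
the plane for unequal strengths. The strengths will be equal throughout this
paper.

The picture changes when type~1 starts from an infinite set. Deijfen and
H\"aggstr\"om~\cite{DH07} found that type~2, placed at the origin, can survive
against a coordinate half-line but not against a coordinate half-space.
Antunovi\'c and Procaccia~\cite{AP17} extended the latter result beyond
exponential passage times. Benjamini asked what happens for the cones in
between, and suggested that survival is possible for every cone smaller than a
half-plane. Ahlberg, Deijfen and Sfragara~\cite{ADS26} confirmed this whenever
the asymptotic shape has a tangent orthogonal to the axis of the cone. Our
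purpose is to give a simpler proof of their theorem.

\subsection{Passage times and competition}

Fix $d\ge2$. Give the nearest-neighbor edges of $\Z^d$ i.i.d.\ non-negative
weights $\omega_e$ with a continuous distribution, and assume that $2d$
independent weights satisfy
\begin{equation}\label{eq:moment}
\E\big[\min\{\omega_1,\ldots,\omega_{2d}\}^d\big]<\infty.
\end{equation}
For $d=2$ these are exactly the assumptions of~\cite{ADS26}. The weight of a
path is the sum of the weights of its edges, and the {\bf passage time}
$T(x,z)$ is the infimum of the weights of paths from $x$ to $z$. For
$I\subseteq\Z^d$ we put $T(I,z):=\inf_{x\in I}T(x,z)$. If type~2 starts at the
origin and type~1 starts from $I\subseteq\Z^d\setminus\{0\}$, then type~2
captures the sites $z$ with $T(0,z)<T(I,z)$. It {\bf survives} if there are
infinitely many such sites.

The shape theorem~\cite{CD81,K86} states that there is a deterministic norm
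$\mu$ on $\R^d$ such that, almost surely,
\begin{equation}\label{eq:shape}
T(0,x)=\mu(x)+o(|x|)\quad\text{as }|x|\to\infty,
\end{equation}
where $|\cdot|$ is the Euclidean norm. The unit ball $\cA$ of $\mu$ is the
{\bf asymptotic shape}.

\subsection{The critical angle}

Let $\theta\in\R^d$ be a unit vector. We say that $\cA$ has a {\bf tangent
with direction} $\theta$ if there is a point of $\partial\cA$ at which $\cA$
has exactly one supporting hyperplane, and $\theta$ is the outward normal of
that hyperplane. For $\alpha\in[0,\pi]$, let
$$
\cC_\alpha^\theta:=\{x\in\R^d:x\cdot\theta\le-|x|\cos\alpha\}
$$
be the cone of points within angle $\alpha$ of $-\theta$. Let
$G_{\theta,\alpha}$ be the event that type~2 survives when type~1 starts from
all sites of $\cC_\alpha^\theta\setminus\{0\}$. The case $d=2$ of the
following is the main theorem of~\cite{ADS26}.

\begin{theorem}\label{thm:main}
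Let the weight distribution be continuous and satisfy~\eqref{eq:moment}, and
suppose that $\cA$ has a tangent with direction $\theta$. Then
$\PP(G_{\theta,\alpha})>0$ if and only if $\alpha<\pi/2$.
\end{theorem}

As in~\cite{ADS26}, the tangent is needed only for the `if' part. For
exponential weights on $\Z^2$, the preprint~\cite{O26} announces that
$\partial\cA$ is differentiable, so that every $\theta$ would qualify. We make
no use of that result.

The proof in~\cite{ADS26} relies on the geodesic measures of Damron and
Hanson~\cite{DH14}. Survival is derived from the linearity of their Busemann
functions, and non-survival from the coalescence of their geodesics, which is
a planar result. The proof also uses a strengthened shape theorem
from~\cite{AH16}, an ergodic theorem along irrational directions, and three
modification arguments involving many edges. None of these is needed below.

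In Section~\ref{sec:cone} we prove survival for $\alpha<\pi/2$. The main
observation is that a convex cone contains its translate by any of its points,
so that it is enough to find \emph{some} site of the cone that captures
infinitely many sites. This removes the need for a modification. Such a site
is found by averaging differences of passage times along a line, an idea that
goes back to~\cite{GM05,H05}. The use of a tangent to pass from a line to
other directions comes from~\cite{H08,DH14}.

In Section~\ref{sec:flat} we prove non-survival for $\alpha=\pi/2$. The
general plan, to show by translation invariance that a surviving infection is
thin and then to perturb the weights, is that of~\cite{DH07,AP17}; see
also~\cite{BDH20}. We carry it out differently in two respects. First, we apply
mass transport to the \emph{lead} of type~2 rather than to the number of sites
it captures. The resulting sum telescopes, whether or not $\theta$ is
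rational. Second, instead of building a barrier that stops type~2, we make one
of its edges faster, which works equally well for bounded and unbounded
weights. Resampling along geodesics is a classical
device~\cite{BK93}, and a thin infection is also sped up in~\cite{AEK26}, there
by a Mermin--Wagner argument for exponential weights.

Section~\ref{sec:geo} collects the elementary facts used in the two parts.

\section{Geodesics and survival}\label{sec:geo}

Almost surely all weights are positive, distinct finite sets of edges have
distinct total weights, and $T(x,y)\to\infty$ as $|y|\to\infty$ for every $x$.
Hence, for every non-empty $I\subseteq\Z^d$ and every $z\in\Z^d$, there is a
unique path of least weight from $I$ to $z$. This is the {\bf geodesic}
$\geo(I,z)$, written $\geo(x,z)$ if $I=\{x\}$. Its starting point $x$
satisfies $T(x,z)<T(I\setminus\{x\},z)$, and we call it the site of $I$
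{\bf closest} to $z$. An {\bf infinite geodesic} is an infinite path all of
whose finite segments are geodesics.

We write $\|\cdot\|_2$ for the norm in $L^2(\PP)$. Two neighboring sites are
joined by $2d$ edge-disjoint paths of bounded length, so~\eqref{eq:moment}
implies that the passage time between them has a finite second moment;
see~\cite{CD81} or~\cite[Chapter~2]{ADH17}. By the triangle inequality there
is thus a constant $C$ such that
\begin{equation}\label{eq:L2}
\|T(0,x)\|_2\le C|x|\quad\text{for all }x\in\Z^d.
\end{equation}

The following proposition shows that finitely many sites of type~1 can be
ignored when proving survival against a convex cone.

\begin{proposition}\label{prop:tip}
Let $\alpha<\pi/2$ and $I:=\cC_\alpha^\theta\cap\Z^d$. Suppose that with
positive probability there are a finite set $K$ and an infinite set $Z$ of
sites such that
$$
T(0,z)<T(x,z)\quad\text{for all }x\in I\setminus K\text{ and }z\in Z.
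$$
Then $\PP(G_{\theta,\alpha})>0$.
\end{proposition}

\begin{proof}
On this event, the site of $I$ closest to any $z\in Z$ belongs to $K$, so some
site of $I$ is closest to infinitely many $z$. Since $I$ is countable, there
is a deterministic $x\in I$ such that, with positive probability,
$$
T(x,z)<T(I\setminus\{x\},z)\quad\text{for infinitely many }z.
$$
The cone is closed under addition, so $I\setminus\{x\}$ contains
$x+(I\setminus\{0\})$. Translating by $-x$ gives $\PP(G_{\theta,\alpha})>0$.
\end{proof}

We shall also need a standard path count.

\begin{lemma}\label{lma:heavy}
There is a $t$ with $\PP(\omega_e<t)>0$ such that, almost surely, for all
large $n$, every self-avoiding path of $n$ edges from the origin has at least
$n/2$ edges of weight greater than $t$.
\end{lemma}

\begin{proof}
By continuity we can choose $t$ with $q:=\PP(\omega_e\le t)=(8d)^{-2}$. The
probability that some such path has at least $n/2$ edges of weight at most $t$
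is at most $(2d)^n2^nq^{n/2}=2^{-n}$. Now apply the Borel--Cantelli lemma.
\end{proof}

\section{Survival against a cone}\label{sec:cone}

In this section we prove the `if' part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:cone}
If $\cA$ has a tangent with direction $\theta$ and $\alpha<\pi/2$, then
$\PP(G_{\theta,\alpha})>0$.
\end{theorem}

The idea is to compare the origin and the sites of the cone with a third
party, namely the sites $-jw$, $j\ge1$, for a suitable lattice vector $w$. We
show that $-jw$ is at least $\lambda j$ time units behind the origin in the
race to certain far away sites, while every distant site of the cone is
reached from some $-jw$ in time less than $\lambda j$. Those sites of the cone
must then be behind the origin too.

\subsection{Two comparisons}

The first lemma is a version of Riesz's rising sun lemma. Arguments of this
kind were used by Pliss~\cite{P72} and, for subadditive cocycles, by Karlsson
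and Margulis~\cite{KM99}.

\begin{lemma}\label{lma:ladder}
Let $w\in\Z^d$ and $0<\lambda<\mu(w)$. With positive probability there are
infinitely many $k\ge1$ such that
\begin{equation}\label{eq:ladder}
T(-jw,kw)\ge T(0,kw)+\lambda j\quad\text{for all }j\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f(k):=T(0,-kw)-\lambda k$. By~\eqref{eq:shape}, almost surely
$f(k)/k\to\kappa:=\mu(w)-\lambda>0$. Hence $m(k):=\min_{j\ge k}f(j)$ is well
defined, and also $m(k)/k\to\kappa$. Let $A_k:=\{m(k)=f(k)\}$. Translation by
$kw$ shows that~\eqref{eq:ladder} has probability $\PP(A_k)$.

If $A_k$ fails, then $m(k+1)=m(k)$. If $A_k$ occurs, then
$$
m(k+1)-m(k)\le f(k+1)-f(k)\le Y_k:=T\big(-kw,-(k+1)w\big).
$$
Thus $m(n)-m(0)\le\sum_{k<n}Y_k\1_{A_k}$. Fatou's lemma and the
Cauchy--Schwarz inequality give
$$
\kappa\le\liminf_{n\to\infty}\frac1n\sum_{k<n}\E[Y_k\1_{A_k}]
\le\|Y_0\|_2\,\limsup_{k\to\infty}\PP(A_k)^{1/2}.
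$$
By~\eqref{eq:L2} it follows that $\limsup_k\PP(A_k)>0$, and this is a lower
bound on the probability that~\eqref{eq:ladder} holds for infinitely many $k$.
\end{proof}

The second lemma is the only place where the tangent is used.

\begin{lemma}\label{lma:reach}
Under the assumptions of Theorem~\ref{thm:cone} there are $w\in\Z^d$ and
$0<\lambda<\mu(w)$ such that, almost surely, all but finitely many sites $x$
of $\cC_\alpha^\theta$ satisfy
\begin{equation}\label{eq:reach}
T(-jw,x)<\lambda j\quad\text{for some }j\ge1.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in\partial\cA$ be a point of tangency. The subgradients of $\mu$ at $v$
correspond to the supporting hyperplanes of $\cA$ at $v$, and a convex
function is differentiable wherever its subgradient is
unique~\cite[Theorem~25.1]{R70}. So $\mu$ is differentiable at $v$, with
gradient $c\theta$ for some $c>0$. As $u\to0$ in $\cC_\alpha^\theta$ we
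therefore have $\mu(v+u)\le\mu(v)-c|u|\cos\alpha+o(|u|)$. Hence, for $w=v$ and
small $r>0$,
\begin{equation}\label{eq:gap}
\beta:=\max\big\{\mu(w+u):u\in\cC_\alpha^\theta,\ |u|=r\big\}<\mu(w).
\end{equation}
This strict inequality remains true for a rational vector $w$ close to $v$,
and it is unaffected by scaling $w$ and $r$ by a common factor. We may thus
fix $w\in\Z^d$ and $r>0$ satisfying~\eqref{eq:gap}. Choose $\vep>0$ and
$\lambda$ with $(1+\vep)\beta<\lambda<\mu(w)$.

Call an integer $j\ge1$ {\bf good} if
$$
T(-jw,x)\le(1+\vep)\mu(x+jw)+M\quad\text{for all }x\in\Z^d.
$$
By~\eqref{eq:shape} we can fix the constant $M$ so that this has positive
probability. By Birkhoff's ergodic theorem for the shift by $w$, the good
integers then almost surely have a positive density. In particular, the
smallest good integer $j=j(x)\ge|x|/r$ satisfies $|x|/j\to r$ as
$|x|\to\infty$. As $x$ tends to infinity in $\cC_\alpha^\theta$, we obtain
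\[
\limsup\frac{T(-jw,x)}{j}\le(1+\vep)\limsup\mu(w+x/j)
\le(1+\vep)\beta<\lambda.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cone}}

Take $w$ and $\lambda$ from Lemma~\ref{lma:reach}. If $k$
satisfies~\eqref{eq:ladder}, and $x$ and $j$ satisfy~\eqref{eq:reach}, then
$$
T(x,kw)\ge T(-jw,kw)-T(-jw,x)>T(0,kw).
$$
Let $Z$ be the set of sites $kw$ for which~\eqref{eq:ladder} holds, and $K$ the
set of sites of the cone for which~\eqref{eq:reach} fails. By the two lemmas,
$Z$ is infinite with positive probability and $K$ is almost surely finite.
Proposition~\ref{prop:tip} completes the proof.\qed

\begin{remark}
Survival is also proved in~\cite[Theorem~4]{ADS26} under a different
hypothesis: there is almost surely an infinite geodesic $(g_k)$ from the origin
such that $\lim_k[T(0,g_k)-T(x,g_k)]=c\,\theta\cdot x+o(|x|)$, with $c>0$. This
too follows from Proposition~\ref{prop:tip}, with $Z=\{g_k:k\ge0\}$. Indeed,
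the difference is non-decreasing in $k$, and its limit is negative for all but
finitely many sites $x$ of the cone.
\end{remark}

\section{Non-survival against a half-space}\label{sec:flat}

The event $G_{\theta,\alpha}$ shrinks as $\alpha$ grows. The following theorem
therefore completes the proof of Theorem~\ref{thm:main}. It requires no
assumption on the shape.

\begin{theorem}\label{thm:flat}
For every unit vector $\theta$ we have $\PP(G_{\theta,\pi/2})=0$.
\end{theorem}

The plan is as follows. If type~2 survives, then it does so along a geodesic
that returns infinitely often to within bounded distance of type~1. We attach
to this geodesic a finite number that records how narrowly it stays ahead.
This number changes when the weight of any one edge of the geodesic is lowered,
however remote the edge is. That will contradict the fact that every event can
be approximated by events depending on finitely many edges.

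\subsection{The lead of type 2}

Let $H:=\{x\in\Z^d\setminus\{0\}:x\cdot\theta\le0\}$ be the initial set of
type~1, and define the {\bf lead} of type~2 at $z$ by
$$
L(z):=T(H,z)-T(0,z).
$$
Type~2 captures the sites where $L>0$. By the triangle inequality,
\begin{align}
L(x)&\ge L(z)\quad\text{for }x\in\geo(0,z),\label{eq:mono0}\\
L(x)&\le L(z)\quad\text{for }x\in\geo(H,z).\label{eq:monoH}
\end{align}
For $\delta>0$, let $V_\delta:=\{z:L(z)\ge\delta\}$, and let $\cR_\delta$ be
the set of infinite geodesics from the origin that stay in
$V_\delta$.\footnote{Events asserting the existence of infinite paths with a
given Borel property are analytic sets, and hence are measurable in the
completed probability space.} By~\eqref{eq:mono0}, the geodesics from the
origin to the sites of $V_\delta$ form a tree inside $V_\delta$. As
in~\cite[Proposition~2]{ADS26}, K\H{o}nig's lemma then shows that
$\cR_\delta\neq\emptyset$ whenever $V_\delta$ is infinite.

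To {\bf resample} an edge $e$ is to replace $\omega_e$ by an independent copy
$\omega'_e$. The new configuration $\tilde\omega$ has the same law as $\omega$,
and we mark quantities computed from it with a tilde.

\begin{lemma}\label{lma:margin}
If $\PP(G_{\theta,\pi/2})>0$, then $\PP(\cR_\delta\neq\emptyset)>0$ for some
$\delta>0$.
\end{lemma}

\begin{proof}
There is an edge $e$ at the origin such that, with positive probability, there
are infinitely many $z$ for which $L(z)>0$ and $\geo(0,z)$ begins with $e$.
Resample $e$. By continuity, $\PP(\omega'_e<\omega_e\mid\omega)>0$ almost
surely, so with positive probability we have in addition that
$s:=\omega_e-\omega'_e>0$.

For each $z$ as above, $\tilde T(0,z)\le T(0,z)-s$. Consider a path from $H$ to
$z$. If it avoids $e$, then its weight in $\tilde\omega$ is at least
$T(H,z)>T(0,z)\ge\tilde T(0,z)+s$. If it uses $e$, then it visits the origin,
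and its weight in $\tilde\omega$ is at least $\tilde T(H,0)+\tilde T(0,z)$.
Thus $\tilde L(z)\ge\min\{s,\tilde T(H,0)\}>0$ for infinitely many $z$. It
follows that, for some deterministic $\delta>0$, the set $V_\delta$ is infinite
with positive probability.
\end{proof}

From now on we fix $\delta>0$ and write $V=V_\delta$ and $\cR=\cR_\delta$.

\subsection{A surviving infection is thin}

Let $Q_n:=[-n,n]^d\cap\Z^d$ and $S_k:=Q_k\setminus Q_{k-1}$. We measure the
width of $V$ by
$$
W_k:=\sum_{z\in V\cap S_k}\phi(z),\quad\text{where }
\phi(z):=1+\sum_{y:\,|y-z|=1}T(z,y),
$$
and we let $W:=\liminf_{k\to\infty}W_k$.

\begin{lemma}\label{lma:width}
We have $\E[W]<\infty$.
\end{lemma}

\begin{proof}
Put $J(v):=T(v+H,0)-T(v,0)$. Translation by $-z$ shows that $(\phi(z),L(z))$
has the same law as $(\phi(0),J(-z))$. Therefore
\begin{equation}\label{eq:transport}
\delta\sum_{k=1}^n\E[W_k]\le\sum_{z\in Q_n}\E\big[\phi(z)L(z)^+\big]
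=\E\Big[\phi(0)\sum_{v\in Q_n}J(v)^+\Big].
\end{equation}
List the sites $v\in Q_n$ with $J(v)>0$ as $v_1,\ldots,v_m$, in such a way that
$v_1\cdot\theta\ge\cdots\ge v_m\cdot\theta$. Let $u_n$ be a fixed corner of
$Q_{n+1}$ at which $x\cdot\theta$ is minimal, and set $v_{m+1}:=u_n$. For
$i\le m$ we have $v_{i+1}\in v_i+H$, and so
$$
\sum_{v\in Q_n}J(v)^+=\sum_{i=1}^mJ(v_i)
\le\sum_{i=1}^m\big[T(v_{i+1},0)-T(v_i,0)\big]\le T(u_n,0).
$$
By~\eqref{eq:L2}, the right-hand side of~\eqref{eq:transport} is thus at most
$\|\phi(0)\|_2\|T(u_n,0)\|_2=O(n)$. Since
$W\le\liminf_n\frac1n\sum_{k=1}^nW_k$, the claim follows from Fatou's lemma.
\end{proof}

For $g=(g_0,g_1,\ldots)\in\cR$, let $T_g$ denote the passage time over paths
that use no edge of $g$. Define the {\bf clearance} of $g$ by
$$
D(g):=\liminf_{i\to\infty}\big[T_g(H,g_i)-T(0,g_i)\big].
$$
Note that $D(g)\ge\delta$, because $T_g\ge T$.

\begin{lemma}\label{lma:finite}
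Almost surely, $|\cR|\le W$ and $D(g)<\infty$ for every $g\in\cR$.
\end{lemma}

\begin{proof}
By uniqueness of geodesics, two distinct members of $\cR$ share only finitely
many sites. Each member visits $V\cap S_k$ for every $k$, and $\phi\ge1$, so
$|\cR|\le W$.

Let $g\in\cR$ and $k\ge1$, and pick $z\in g\cap S_k$. The set $S_k$ is
connected and contains a site of $H$, which is not in $V$. Follow a
self-avoiding path in $S_k$ from $z$ towards that site, and let $y$ be the
first site on it outside $V$. Then $T(z,y)\le W_k$. By~\eqref{eq:monoH}, the
path $\geo(H,y)$ avoids $V$, and hence avoids $g$. Continue it along
$\geo(y,z)$ until it first meets $g$, say at $z'$. The resulting path uses no
edge of $g$, and $T(y,z')\le W_k$. Since $L(y)<\delta$, we get
$$
T_g(H,z')\le T(H,y)+W_k\le T(0,y)+\delta+W_k\le T(0,z')+\delta+2W_k.
$$
Now let $k\to\infty$ along a subsequence on which $W_k\to W$, where $W<\infty$
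by Lemma~\ref{lma:width}. Then $T(0,z')\ge T(0,z)-W_k\to\infty$, so $z'$ tends
to infinity along $g$. Hence $D(g)\le\delta+2W$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flat}}

We first record the effect of making one edge faster. Suppose that $g\in\cR$,
and that $\tilde\omega$ arises from $\omega$ by lowering the weight of an edge
$e$ of $g$ by $s>0$. Then
\begin{equation}\label{eq:lower}
g\in\tilde\cR\quad\text{and}\quad\tilde D(g)=D(g)+s.
\end{equation}
Indeed, no passage time decreases by more than $s$, while the weight of each
initial segment of $g$ containing $e$ decreases by exactly $s$. These segments
are therefore still geodesics, and the lead at their far endpoints has not
decreased. By~\eqref{eq:mono0}, applied to $\tilde\omega$, all of $g$ lies in
$\tilde V$. Finally, $T_g$ does not depend on the weight of $e$, which gives
the formula for $\tilde D(g)$.

Suppose now that the theorem fails, and take $\delta$ from
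Lemma~\ref{lma:margin}. Take $t$ from Lemma~\ref{lma:heavy}, and choose
$\vep>0$ so that $p:=\PP(\omega_e<t-\vep)>0$. By Lemmas~\ref{lma:width}
and~\ref{lma:finite}, $\cR$ is a finite set of paths with finite clearance. So
there is a number $b$ for which the event
$$
U:=\Big\{\cR\neq\emptyset\text{ and }b\le\max_{g\in\cR}D(g)<b+\vep\Big\}
$$
has positive probability. Let $U'$ be any event determined by the weights of a
finite set $\Lambda$ of edges. We claim that
\begin{equation}\label{eq:key}
\frac p2\,\PP(U\cap U')\le\E\big[W\1_{U'\setminus U}\big].
\end{equation}
This is enough. We can choose $U'$ with $\PP(U\triangle U')$ arbitrarily small,
and $W$ is integrable, so~\eqref{eq:key} yields $\PP(U)=0$, a contradiction.

To prove~\eqref{eq:key}, define for $n\ge1$ and each edge $e\notin\Lambda$ two
events:
\begin{itemize}
\item $A_{e,n}$ is the event that $U\cap U'$ occurs, $\omega_e>t$, and $e$ is
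among the first $n$ edges of some $g\in\cR$ with $D(g)\ge b$;
\item $B_{e,n}$ is the event that $U'\setminus U$ occurs and $e$ is among the
first $n$ edges of some $g\in\cR$.
\end{itemize}
Resample $e$, and suppose that $\omega\in A_{e,n}$ and $\omega'_e<t-\vep$. Then
$\tilde\omega\in U'$, since $e\notin\Lambda$. By~\eqref{eq:lower}, the path $g$
in the definition of $A_{e,n}$ belongs to $\tilde\cR$ and has
$\tilde D(g)>b+\vep$, so that $\tilde\omega\notin U$. Hence
$\tilde\omega\in B_{e,n}$, and by independence
\begin{equation}\label{eq:oneedge}
p\,\PP(A_{e,n})\le\PP(B_{e,n}).
\end{equation}
On the other hand, Lemmas~\ref{lma:heavy} and~\ref{lma:finite} show that,
almost surely,
$$
\liminf_{n\to\infty}\frac1n\sum_{e\notin\Lambda}\1_{A_{e,n}}
\ge\frac12\1_{U\cap U'}
\quad\text{and}\quad
\frac1n\sum_{e\notin\Lambda}\1_{B_{e,n}}\le W\1_{U'\setminus U}.
$$
Summing~\eqref{eq:oneedge} over $e\notin\Lambda$, dividing by $n$ and applying
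Fatou's lemma gives~\eqref{eq:key}. This proves Theorem~\ref{thm:flat}, and
with it Theorem~\ref{thm:main}.\qed

\end{document}
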